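\documentclass[prd,twocolumn]{revtex4-1}

\usepackage{amsmath}
\usepackage{bm}
\usepackage{hyperref}

\newcommand{\R}{\mathcal{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Sh}{\mathcal{S}}
\newcommand{\PR}{\Delta_{\mathcal{R}}}
\newcommand{\fNL}{f_{\rm NL}}
\newcommand{\tP}{\tilde{\Psi}}
\newcommand{\tX}{\tilde{X}}

\begin{document}

\title{Telling viscosity from a flat potential: The bispectrum of viscous inflation}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Bulk viscosity can imitate a flat inflaton potential. We show that a causal viscous fluid whose relaxation rate is proportional to its temperature imitates a scalar field exactly, at the nonlinear level, and that thermal noise breaks this degeneracy. We compute the resulting tree-level bispectrum analytically, for all triangles and any sound speed. Its squeezed limit is linear in the ratio of the momenta, rather than quadratic as in standard inflation, and its angular dependence is found in closed form. A radiation fluid with no mass scale and a luminal signal speed inflates, returns to equilibrium, and predicts $n_s\approx0.965$, $r\approx4\times10^{-4}$, and $\fNL=-0.88$ on equilateral triangles.
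\end{abstract}
\maketitle

\section{Introduction} \label{sec1}

Inflation~\cite{starobinsky,guth,linde} accounts for the homogeneity of the Universe and for its primordial fluctuations~\cite{mukhanov}. It is usually driven by a scalar field on a flat potential. Since very different models share the same power spectrum, the mechanism is best tested by the bispectrum. For a single field in its vacuum, the squeezed limit of the bispectrum is fixed by the tilt~\cite{maldacena}, with corrections quadratic in the ratio of the long to the short momentum~\cite{creminelli}.

Bulk viscosity offers another source of negative pressure~\cite{murphy,barrow}. A causal description requires a finite relaxation time~\cite{israel}. The nonlinear causality condition is known~\cite{bdn}, and the theory can be made thermodynamically consistent far from equilibrium by treating the viscous stress as a slow internal variable~\cite{gah,gn,gavassino}.

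Whether viscosity can replace the inflaton has long been disputed~\cite{hiscock,maartens,zimdahl}. Visinelli~\cite{visinelli} added a viscous pressure to a kinetically dominated scalar field, and argued at linear order that the phenomenology of a flat potential is recovered, including $r=16\epsilon$. Giovannini~\cite{giovannini} found instead that a fluid with first-order viscosity gives too large a tensor-to-scalar ratio. Neither treatment has a relaxation time or the noise that accompanies dissipation, while Ref.~\cite{li} estimates the thermal fluctuations thermodynamically. Noise is central to warm inflation~\cite{berera,bbmr1}, where an inflaton is present. There, the bispectrum including the fluid perturbations has been obtained approximately or numerically~\cite{moss,turiaci,bbmr2,mirbabayi}, and Ref.~\cite{mirbabayi} noted distinctive squeezed and folded limits. The open effective theory~\cite{salcedo,salcedo2} describes a single dissipative clock, without the sound modes of a fluid.

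In this paper we carry viscous inflation beyond linear order. We first determine when a causal viscous fluid is exactly a scalar field, which turns the correspondence of Ref.~\cite{visinelli} into a nonlinear statement. We then include the noise and obtain our main result, the bispectrum in Eq.~\eqref{shape}, with its equilateral, folded, and squeezed limits in closed form. To our knowledge, this is the first derivation of the bispectrum of a causal viscous fluid that drives inflation on its own. We work at tree level and at leading order in slow roll, with a phenomenological constitutive law. The fluid is reviewed in Sec.~\ref{sec2} and compared with a scalar field in Sec.~\ref{sec3}. The model is set up in Sec.~\ref{sec4}, and the bispectrum is derived in Sec.~\ref{sec5}.

\section{Causal bulk viscosity during inflation} \label{sec2}

We use the mostly positive metric and the reduced Planck mass $M$. The fluid has energy density $\rho$, total pressure $P$, velocity $u^\mu$, and one relaxing variable~\cite{gn}. A dot stands for $u^\mu\nabla_\mu$.

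If the relaxation is frozen, an expanding fluid element obeys
\begin{equation}
\frac{d\rho}{d\ln a}=-3(\rho+P),\qquad dP=c^2\,d\rho,
\end{equation}
where $c$ is the signal speed. Stability and causality require $0\le c^2\le1$. If this holds along the whole adiabat, $\rho+P>0$ decays to zero, and $1\le d(\rho+P)/d\rho\le2$ shows that $\rho$ tends to a limit $V$ with
\begin{equation} \label{hidden}
-P\le V\le(\rho-P)/2 .
\end{equation}
Any such fluid with $P<0$ therefore stores a vacuum energy $V$. Viscosity does not dispense with this energy, but it can generate it and then release it slowly.

We take $V$, which is constant on each frozen adiabat, as the relaxing variable and write $\dot V=-J$. The entropy density $s$, temperature $T$, and affinity $\A$ satisfy
\begin{equation}
d\rho=T\,ds+\A\,dV,\qquad \rho+P=Ts,
\end{equation}
so that $dP=s\,dT-\A\,dV$. With $s^\mu=su^\mu$ and $\omega_\mu=Tu_\mu$, the stress tensor is $s^\mu\omega_\nu+P\delta^\mu_\nu$. Using $s^\nu\nabla_\mu\omega_\nu=-s\nabla_\mu T$, its conservation takes the canonical form~\cite{carter}
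\begin{equation} \label{euler}
(\nabla_\mu s^\mu)\,\omega+\iota_s\,d\omega=\A\,dV,
\end{equation}
where $(\iota_s d\omega)_\mu=s^\nu(\partial_\nu\omega_\mu-\partial_\mu\omega_\nu)$. Contracting with $u^\mu$ gives the entropy production $\sigma=\A J/T$.

Thermal fluctuations add a noise to the relaxation, $\dot V=-J-T\xi/\A$, or
\begin{equation} \label{noise}
\nabla_\mu s^\mu=\sigma+\xi,\quad
\langle\xi(x)\xi(x')\rangle=\frac{2\sigma\,\delta^4(x-x')}{\sqrt{-g}} .
\end{equation}
This is the fluctuation-dissipation relation for the slow variable~\cite{landau}. We take $\xi$ to be Gaussian and assume Eq.~\eqref{noise} also far from equilibrium, as is done for the inflaton in warm inflation. Shear viscosity and quantum corrections to the noise are neglected, which requires $T\gg H$.

\section{Relation to the standard inflationary model} \label{sec3}

An irrotational barotropic fluid is equivalent to a shift-symmetric scalar field~\cite{arroja,diez}. A viscous fluid can also reproduce a field with a potential. Set $\xi=0$, let $J>0$ and $\A>0$, and suppose that
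\begin{equation} \label{condition}
J=T\,\Gamma(V)
\end{equation}
for some function $\Gamma$. We define a field $\phi$ and a one-form $\Omega$ by
\begin{equation}
d\phi=-dV/\Gamma,\qquad \Omega=\omega+d\phi .
\end{equation}
Since $\dot\phi=T$, we have $\iota_s\Omega=0$. Since $\sigma=\A\Gamma$, Eq.~\eqref{euler} reads $\iota_sd\Omega=-\sigma\Omega$. The Lie derivative along $s^\mu$ is therefore
\begin{equation} \label{kelvin}
\mathcal{L}_s\Omega=-\sigma\,\Omega .
\end{equation}
This holds in any spacetime, with no symmetry or smallness assumed. The entropy of a fluid element grows along $s^\mu$ at the same logarithmic rate $\sigma$. Thus the comoving components of $\Omega$ are inversely proportional to that entropy, and they fall as $a^{-3}$ during inflation.

If $\Omega$ vanishes initially, it vanishes at all times. In that case $T^2=-(\partial\phi)^2$, and $\nabla_\mu s^\mu=\sigma$ becomes
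\begin{equation}
\nabla_\mu\!\left(\frac{P_T}{T}\nabla^\mu\phi\right)+P_\phi=0 .
\end{equation}
This is the field equation for the Lagrangian $P(T,V(\phi))$~\cite{kinflation}, whose stress tensor also coincides with that of the fluid.

The condition in Eq.~\eqref{condition} is necessary as well. If $d\omega=0$, Eq.~\eqref{euler} gives $\omega=(T/J)\,dV$, and hence $d(T/J)\wedge dV=0$. Wherever $T$ varies along the slices of constant $V$, this forces $\partial(J/T)/\partial T=0$.

Without noise, a fluid that obeys Eq.~\eqref{condition} is thus attracted to the classical solutions of a scalar field. With noise, the term $\xi\omega$ in Eq.~\eqref{euler} keeps regenerating $\Omega$. We now compute the consequences.

\section{Viscous inflation model} \label{sec4}

We consider radiation with a viscous pressure, $P=\rho/3+\Pi$, where
\begin{align} \label{model}
&\tau\dot\Pi+\Pi=-\zeta\,\nabla_\mu u^\mu,\nonumber\\
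&\zeta=\left(c^2-\tfrac13\right)\tau\,(\rho+P),\qquad \tau=C/T .
\end{align}
The constants $C>0$ and $1/3<c^2\le1$ are dimensionless. Coupled to gravity, such a theory is causal if $0\le1/3+\zeta/[\tau(\rho+P)]\le1$, also when $\zeta$ and $\tau$ depend on $\Pi$~\cite{bdn}. Here this combination equals $c^2$ in every state. We define
\begin{gather}
\alpha=\frac{1}{1+c^2},\qquad \nu=\frac1{c^2},\qquad n=\nu-1,\nonumber\\
\kappa=1-\frac{4\alpha}{3},\qquad m=\frac34-\alpha .
\end{gather}
Equation~\eqref{model} and energy conservation give
\begin{equation}
V=\alpha(c^2\rho-P),\qquad J=(V-\kappa\rho)/\tau .
\end{equation}
For $0<V<\rho$ and $g_*$ degrees of freedom, we take
\begin{equation} \label{entropy}
s=\frac43\left(\frac{\pi^2g_*}{30}\right)^{1/4}\left(\frac{\rho-V}{1-\kappa}\right)^{\alpha}\left(\frac V\kappa\right)^{m}.
\end{equation}
This function is concave and satisfies $\rho+P=Ts$. At fixed $\rho$ it is largest at $V=\kappa\rho$, where $\Pi=0$ and $s$ is the entropy of radiation. We find $\A=1-m(\rho+P)/V$ and
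\begin{equation} \label{rates}
J=\frac{(1-\kappa)\A VT}{C},\qquad \sigma=\frac{(1-\kappa)\A^2V}{C}\ge0 .
\end{equation}
The second law holds exactly. Near equilibrium, Eq.~\eqref{noise} gives the usual stochastic pressure of strength $2\zeta T$.

In a flat homogeneous universe, $\epsilon=-\dot H/H^2$ evolves with $N=\ln a$ as
\begin{equation} \label{background}
\frac{d\epsilon}{dN}=-\epsilon\left(\frac3\alpha-2\epsilon\right)+\beta\,(2-\epsilon)\left(\frac\epsilon2\right)^{1-\alpha}\left(\frac{\kappa\rho}{V}\right)^{m}.
\end{equation}
Here $V/\rho=1-2\alpha\epsilon/3$, and $\beta=T_{\rm eq}(\rho)/(CH)\propto\rho^{-1/4}$ obeys $d\beta/dN=\epsilon\beta/2$. Starting from equilibrium, $\epsilon=2$, with $\beta\ll1$, the first term drives $\epsilon$ down until the two terms balance. On this attractor,
\begin{equation} \label{attractor}
\epsilon\simeq2\left(\frac{\alpha\kappa^m\beta}{3}\right)^{1/\alpha}\simeq\frac{2\alpha}{N_*},
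\end{equation}
where $N_*$ is the number of e-folds left. Since $\beta$ never decreases, Eq.~\eqref{background} keeps $\epsilon$ away from zero, so that $\beta\to\infty$ and then $\epsilon\to2$. Inflation ends in the radiation era, with no separate reheating stage.

During inflation $\A=1+O(\epsilon)$, so Eq.~\eqref{condition} holds at leading order. For $c=1$ we have $P=Ts/2-V$ with $s\propto TV^{1/2}$, and the equivalent field of Sec.~\ref{sec3} is canonical with a quartic potential.

We perturb in the spatially flat gauge, where metric fluctuations and the variation of the background are suppressed by $\epsilon$~\cite{cheung}. Rescaling the background values to $H=T=s=1$, so that $\sigma=3$, Eqs.~\eqref{euler} and~\eqref{noise} become
\begin{equation} \label{master}
\nabla_\mu s^\mu=3+\xi,\qquad 3(\omega+d\phi)+\iota_sd\omega+\xi\omega=0,
\end{equation}
on de Sitter space. Here $s^\mu=T^{n}\omega^\mu$, $T^2=-\omega_\mu\omega^\mu$, and
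\begin{equation}
\langle\xi\xi\rangle=\frac{6}{\bar s\,a^3}\,\delta^4(x-x'),
\end{equation}
where $\bar s$ is the value of $s/H^3$ in the original units. From now on a dot is $\partial_t$. We write
\begin{equation}
\phi=t+\delta\phi,\qquad \omega_0=-1-\vartheta,\qquad \omega_i=-\partial_i\psi,
\end{equation}
and $\chi=3(\delta\phi-\psi)$. Outside the horizon $\vartheta$ and $\chi$ decay, so the curvature perturbation $\R=-\delta\phi$ is adiabatic and conserved~\cite{wands}.

We move the noise and the nonlinear terms of Eq.~\eqref{master} to the right-hand sides, calling them $e$ and $b_\mu$, with $b_L=\nabla^{-2}\partial_ib_i$. The scalar equations are
\begin{gather}
\nu(\dot\vartheta+3\vartheta)-\nabla^2\psi/a^2=e,\nonumber\\
3(\delta\dot\phi-\vartheta)=b_0,\qquad \chi-\dot\psi+\vartheta=b_L .
\end{gather}
Introducing the sound horizon $z=c/a$ and $y=kz$, and eliminating $\vartheta$, we obtain
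\begin{align} \label{linear}
\dot\chi+3\chi&=b_0+3b_L,\nonumber\\
\ddot\psi+3\dot\psi+y^2\psi&=c^2e+b_0-\dot b_L .
\end{align}
The homogeneous solutions for $\psi$ are
\begin{equation}
f=\sin y-y\cos y,\qquad h=\cos y+y\sin y .
\end{equation}
The late-time Green function is $G=f/y^3$. In terms of the spherical Bessel functions $j_\ell(y)$, it obeys $\dot G=j_2$ and $3G-\dot G=j_0$. Thus
\begin{equation} \label{response}
\R_{\bf k}=-\int dt\,\left[G\,(c^2e+b_0)+j_2\,b_L\right].
\end{equation}

At first order $e=b_0=\xi$ and $b_L=0$. Using $\int_0^\infty j_1^2dy=\pi/6$, the power spectrum is
\begin{equation} \label{power}
\mathcal{P}_k=\frac{\pi}{\alpha^2c^3\bar s\,k^3},\qquad
\PR\equiv\frac{k^3\mathcal{P}_k}{2\pi^2}=\frac{3CH^2}{8\pi\alpha^3c^3M^2},
\end{equation}
where the last step uses $3Hs=\sigma$. Bulk viscosity does not enter the tensor equation~\cite{giovannini}, so the vacuum tensor spectrum is $2H^2/(\pi M)^2$. It follows that
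\begin{equation} \label{nsr}
n_s-1=-2\epsilon=-\frac{4\alpha}{N_*},\qquad r=\frac{16\alpha^3c^3}{3\pi C}.
\end{equation}

We take $c=1$, $g_*=106.75$, $N_*=57$, and $\PR=2.1\times10^{-9}$. Equations~\eqref{entropy}, \eqref{attractor}, and~\eqref{power} give $H\approx5\times10^{12}\,$GeV, $C\approx500$, and $T/H=3C/N_*\approx27$, so that
\begin{equation}
n_s\approx0.965,\qquad r\approx4\times10^{-4}.
\end{equation}
These values agree with $n_s=0.9679\pm0.0033$ from Planck, ACT, and SPT~\cite{spt} and with $r<0.036$~\cite{bk}, whereas the equivalent cold model has $r=16\epsilon\approx0.28$. The tilt is below the value $0.9743\pm0.0034$ found when DESI data are added to Planck and ACT~\cite{act}. Allowing $C\propto V^d$ changes it to $n_s-1=-4\alpha(1+d)/[(1+4d)N_*]$, which gives $0.974$ for $d=1/8$. This leaves Eq.~\eqref{master}, and hence all that follows, unchanged.

\section{Non-Gaussianity in viscous inflation} \label{sec5}

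The quadratic terms in Eq.~\eqref{master} are $e=-\nabla_\mu s^\mu_{(2)}$ and $b_\mu$, with
\begin{align} \label{sources}
s^0_{(2)}&=\frac n2\left[\nu\vartheta^2-\frac{(\partial_i\psi)^2}{a^2}\right],&
s^i_{(2)}&=-\frac{n\vartheta\,\partial_i\psi}{a^2},\nonumber\\
b_0&=\frac{\partial_i\psi\,\partial_i\chi}{a^2}+\xi\vartheta,&
b_i&=\nu\vartheta\,\partial_i\chi+\xi\,\partial_i\psi .
\end{align}
We have used $(d\omega)_{0i}=-\partial_i\chi$ and $(d\omega)_{ij}=0$ at first order. In the tree-level bispectrum, each field in Eq.~\eqref{sources} is contracted with a final $\delta\phi$. From Eq.~\eqref{response},
\begin{equation} \label{legs}
\langle(\xi,\chi,\psi,\vartheta)_{\bf k}\,\delta\phi_{-\bf k}(\infty)\rangle'=\frac{6\mathcal{P}_k}{\pi}\,(\alpha f,\alpha X,\Psi,\Theta),
\end{equation}
where the prime removes the momentum delta function. Here $\Theta=\dot\Psi-\alpha X$, and $X$ and $\Psi$ are the retarded solutions of
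\begin{equation} \label{odes}
\dot X+3X=f,\qquad \ddot\Psi+3\dot\Psi+y^2\Psi=f .
\end{equation}
Since $\partial_t=-y\,\partial_y$, they are
\begin{align}
X&=y^3\int_y^\infty\frac{f(v)}{v^4}\,dv,\nonumber\\
\Psi&=\int_y^\infty\frac{f(v)}{v^4}\left[f(v)h(y)-h(v)f(y)\right]dv .
\end{align}
Integrating by parts gives
\begin{align} \label{XPsi}
X&=\tfrac13\left[f+y^2\sin y-y^3\,{\rm Ci}(y)\right]\nonumber\\
&=\sin y-2\int_1^\infty\frac{\sin\lambda y}{\lambda^4}\,d\lambda,\nonumber\\
\Psi&=\tfrac23\sin y+\tfrac13\left[h\left(\tfrac\pi2-{\rm Si}(2y)\right)+f\,{\rm Ci}(2y)\right]\nonumber\\
&=\frac{\sin y}{2}+\frac13\int_1^\infty\frac{\lambda+2}{(\lambda+1)^2}\sin\lambda y\,d\lambda .
\end{align}
For $y\to0$ we have $\Psi=\pi/6+O(y^2)$, $\Theta=O(y^2)$, and $X=O(y^3\ln y)$.

We define the shape $\Sh$ by
\begin{equation}
\langle\R_{{\bf k}_1}\R_{{\bf k}_2}\R_{{\bf k}_3}\rangle'=\frac{(2\pi^2\PR)^2}{(k_1k_2k_3)^2}\,\Sh .
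\end{equation}
We insert Eq.~\eqref{sources} into Eq.~\eqref{response}, integrate $e$ by parts, and contract using Eq.~\eqref{legs}. The result is
\begin{equation} \label{shape}
\Sh=-\frac{36}{\pi^2}\int_0^\infty\frac{dz}{z}\,\frac{W_{123}+5\ {\rm perms.}}{y_1y_2y_3},
\end{equation}
with
\begin{align} \label{vertex}
W_{123}={}&\frac n2\Big[2p_{13}f_1\Theta_2\Psi_3\nonumber\\
&\quad-y_1^2\sin y_1\,(\Theta_2\Theta_3+p_{23}\Psi_2\Psi_3)\Big]\nonumber\\
&-\alpha\nu\left[p_{23}f_1\Psi_2+p_{13}g_1\Theta_2\right]X_3\nonumber\\
&+\alpha f_2\left[f_1\Theta_3-p_{13}g_1\Psi_3\right].
\end{align}
Here $g=yj_2$, $p_{ab}=z^2\,{\bf k}_a\cdot{\bf k}_b$, and a subscript $a$ denotes the argument $y_a=k_az$. The first index labels the second-order leg. The three brackets come from the equation of state, from $\iota_sd\omega$, and from $\xi\omega$. Oscillating integrals are defined by the usual adiabatic switching, a factor $e^{-0^+z}$. The shape depends on no parameter other than $c$.

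\emph{Equilateral triangles.} Here $\fNL=5\Sh/18$. The integrals are done exactly in Appendix~\ref{app}, and give
\begin{equation} \label{fnl}
\fNL=-\frac{60}{\pi^2}\left[\frac n2\,I_1+\frac{\alpha\nu}{2}\,I_2+\alpha I_3\right],
\end{equation}
where
\begin{align} \label{Ivalues}
I_1&=0.03709+0.33557\,\alpha-0.13553\,\alpha^2,\nonumber\\
I_2&=0.24085-0.08338\,\alpha,\nonumber\\
I_3&=0.27877-0.17722\,\alpha .
\end{align}
Each term in the bracket of Eq.~\eqref{fnl} is non-negative and increasing on $1/2\le\alpha<3/4$. The whole causal range therefore has
\begin{equation} \label{range}
-3.18<\fNL\le-0.88,
\end{equation}
with the smallest magnitude at $c=1$. This is far below the Planck sensitivity, $\fNL^{\rm equil}=-26\pm47$~\cite{planck}. For constant $C$, setting $\alpha=N_*(1-n_s)/4$ in Eq.~\eqref{fnl} gives a consistency relation between $\fNL$ and the tilt.

\emph{Folded triangles.} This limit is governed by early times. At large $y$, each function in Eq.~\eqref{vertex} has the form ${\rm Im}(Fe^{iy})$. From Eq.~\eqref{XPsi}, the amplitudes $F$ that we need are
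\begin{gather}
f:\ 1-iy,\qquad g:\ -1,\qquad X:\ 1,\nonumber\\
\Psi:\ \frac12+\frac{i}{4y},\qquad \Theta:\ -\frac{iy}{2}+\frac14-\alpha . \label{amplitudes}
\end{gather}
Let $\delta=k_2+k_3-k_1\to0$. The asymptotic forms are odd in $y$, so we may reverse the sign of $y_1$ in Eq.~\eqref{shape}. Then $y_1+y_2+y_3=\delta z$, and $p_{ab}=y_ay_b$ up to $O(\delta)$. The resonant part of a product of three functions is $-{\rm Im}(F_1F_2F_3e^{i\delta z})/4$.

For collinear momenta the last two brackets of Eq.~\eqref{vertex} vanish at leading order, and they give no singularity. After symmetrizing in $2\leftrightarrow3$, the amplitude of the first bracket is
\begin{equation}
-\tfrac12y_1^2y_2y_3+i\left(\tfrac14y_1^3-\tfrac12y_1y_2y_3\right).
\end{equation}
The first term alone would give the pole $1/\delta$ expected of classical fluctuations~\cite{green}. Its sum over permutations is proportional to $y_1+y_2+y_3$, so the pole cancels. Since $\sum_ay_a^3=3y_1y_2y_3$ at $\delta=0$, the second term contributes $(3n/16)\cos\delta z$ to the integrand multiplying $dz/z$. We obtain
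\begin{equation} \label{folded}
\Sh=-\frac{27}{4\pi^2}\left(\frac1{c^2}-1\right)\ln\frac{k_1}{\delta}+O(1).
\end{equation}
The singularity is only logarithmic, and it is absent for $c=1$.

\emph{Squeezed triangles.} Let $k_3\ll k=(k_1+k_2)/2$, and set $\mu=(k_1-k_2)/k_3$, $x=k_3z$, and $y=kz$. At times $y\sim1$, the terms of $W$ linear in $k_3$ cancel under $1\leftrightarrow2$, and the remainder contributes $O(k_3/k)$ to $\Sh$. The leading contribution comes from $x\sim1$, when the long mode freezes and the short modes are still sound waves. There
\begin{equation}
p_{13}=-\mu xy-\frac{x^2}{2},\quad p_{23}=\mu xy-\frac{x^2}{2},\quad p_{12}\simeq-y^2 .
\end{equation}
A product of two short modes averages to ${\rm Re}(F_1\bar F_2e^{i\mu x})/2$. We write $c_x=\cos\mu x$ and $d_x=\mu x\sin\mu x$. Four products require the subleading amplitudes in Eq.~\eqref{amplitudes}. Symmetrized in $1\leftrightarrow2$ and in units of $y^2/4$, they are
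\begin{align}
y_1^2\sin y_1\,\Theta_2&\to\left(\tfrac12-2\alpha\right)c_x-\tfrac12d_x,\nonumber\\
p_{23}\,y_1^2\sin y_1\,\Psi_2&\to\left(\mu^2-\tfrac12\right)x^2c_x+\tfrac12d_x,\nonumber\\
p_{13}f_1\Theta_2&\to\left(\tfrac12+2\alpha\right)d_x-\tfrac12x^2c_x,\nonumber\\
p_{12}f_1\Psi_2&\to-\tfrac12(c_x+d_x).
\end{align}
In the four permutations whose second-order leg is short, the first bracket of Eq.~\eqref{vertex} then contributes
\begin{equation}
\tfrac12ny^2\left[(2\alpha-1)c_x\Theta+(2\alpha d_x-\mu^2x^2c_x)\Psi\right],
\end{equation}
and the other two contribute $-\alpha ny^2(c_x\Theta+d_x\Psi)$. All functions now have the argument $x$. The two permutations whose second-order leg is long give $\tfrac14ny^2fd_x+\tfrac12\nu y^2(fc_x-gd_x)$. Adding these,
\begin{align} \label{squeezed_int}
\Sh\to-\frac{18}{\pi^2}\int_0^\infty\frac{dx}{x^2}\Big\{&\nu(fc_x-gd_x)+\tfrac n2fd_x\nonumber\\
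&-nc_x\left(\Theta+\mu^2x^2\Psi\right)\Big\}.
\end{align}

We set $L=\ln|(1+\mu)/(1-\mu)|$, and a tilde denotes the transform $\int_0^\infty dx\cos\mu x\,(\cdot)$. Equation~\eqref{XPsi} gives
\begin{align} \label{transforms}
\tX={}&\frac1{1-\mu^2}+\frac1{\mu^2}+\frac{\ln|1-\mu^2|}{\mu^4},\nonumber\\
\tP={}&\frac{1}{3(1-\mu^2)}+\frac{\mu-2}{6(1-\mu)^2}\ln\frac{1+\mu}{2}\nonumber\\
&-\frac{\mu+2}{6(1+\mu)^2}\ln\frac{|1-\mu|}{2}.
\end{align}
The Bessel integrals in Eq.~\eqref{squeezed_int} follow from $\tilde\jmath_1=1-\mu L/2$, its derivative, and
\begin{equation}
\int_0^\infty j_2\sin\mu x\,dx=\tfrac32\mu-\tfrac14(3\mu^2-1)L .
\end{equation}
Multiplying Eq.~\eqref{odes} by $c_x/x^2$ and integrating by parts gives the other two,
\begin{align}
\int_0^\infty\frac{c_x\dot\Psi}{x^2}dx&=\frac12\left[1-\frac{\mu L}{2}-(1-\mu^2)\tP\right],\nonumber\\
\int_0^\infty\frac{c_xX}{x^2}dx&=\frac16\left[2-\mu L-\frac{\ln(1-\mu^2)}{\mu^2}\right].
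\end{align}
For $k_3/k\to0$ at fixed $|\mu|<1$, we finally obtain
\begin{align} \label{squeezed}
\Sh_{\rm sq}={}&-\frac{18\nu}{\pi^2}\left[1-\frac32\mu^2-\frac34\mu(1-\mu^2)L\right]\nonumber\\
&-\frac{9n}{\pi^2}\bigg[(1-3\mu^2)\tP+\frac{2\mu^2-1}{1-\mu^2}+\mu L\nonumber\\
&\qquad\quad+\frac\alpha3\left(2-\mu L-\frac{\ln(1-\mu^2)}{\mu^2}\right)\bigg].
\end{align}
As a check, the poles at $\mu=1$ cancel, and the remaining logarithm has the coefficient $-27n/(4\pi^2)$ of Eq.~\eqref{folded}.

The shape thus tends to a nonzero function of the angle, or
\begin{equation} \label{linear_law}
\langle\R_{{\bf k}_1}\R_{{\bf k}_2}\R_{{\bf k}_3}\rangle'\simeq\mathcal{P}_k\,\mathcal{P}_{k_3}\,\frac{k_3}{k}\,\Sh_{\rm sq}(\mu).
\end{equation}
This adds to the usual slow-roll term $(1-n_s)\mathcal{P}_k\mathcal{P}_{k_3}$. For $c=1$, $\Sh_{\rm sq}$ runs from $-18/\pi^2$ at $\mu=0$ to $9/\pi^2$ at $\mu=\pm1$.

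A scalar field in its vacuum has no term linear in $k_3/k$~\cite{creminelli}, and strong friction erases the memory that could produce one~\cite{flauger}. Here sound decays only on the Hubble time, and the short modes retain that memory. Shear viscosity would cut off Eqs.~\eqref{folded} and~\eqref{linear_law} once $k/\delta$ or $k/k_3$ exceeds the value of $y$ at which it damps sound. Short of that scale, the linear law and its angular dependence distinguish viscous inflation from the flat potential that shares its classical dynamics.

\appendix

\section{Equilateral integrals} \label{app}

In this Appendix $\int$ means $\int_0^\infty dy/y$ and $\Lambda=\dot\Psi$. Setting $p_{ab}=-y^2/2$ in Eq.~\eqref{vertex} gives Eq.~\eqref{fnl} with $I_a=\sum_bI_{ab}\alpha^b$ and
\begin{align}
I_{10}&=\textstyle\int\left[j_0\left(\tfrac12y^2\Psi^2-\Lambda^2\right)-y^2G\Psi\Lambda\right],\nonumber\\
I_{11}&=\textstyle\int X(y^2G\Psi+2j_0\Lambda),\quad I_{12}=-\int j_0X^2,\nonumber\\
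I_{20}&=\textstyle\int X(y^2G\Psi+j_2\Lambda),\quad I_{21}=-\int j_2X^2,\nonumber\\
I_{30}&=\textstyle\int f(G\Lambda+\tfrac12j_2\Psi),\quad I_{31}=-\int fGX .
\end{align}
We first make these linear in $X$ and $\Psi$. We use Eq.~\eqref{odes} together with $\partial_tj_0=y^2G$ and $\partial_tj_2=3j_2-y^2G$. Integrating $\partial_t[X(A\Psi+B\Lambda)]$ gives
\begin{align}
&\textstyle\int X\left[(\dot A-3A-y^2B)\Psi+(\dot B-6B+A)\Lambda\right]\nonumber\\
&\qquad=-\textstyle\int f\left[A\Psi+B(\Lambda+X)\right].
\end{align}
The left side is $I_{20}$ for $A=(j_2-y^2G)/4$ and $B=-j_2/4$. It is $I_{11}$ for $A=(y^2G-5j_2)/8$ and $B=j_2/8-G$.

Next let $Y=\int GX^2$. Integrating $\partial_t(GX^2)$ gives
\begin{equation}
I_{12}=2I_{31}+3Y,\qquad I_{21}=-2I_{31}-6Y .
\end{equation}
Integrating $\partial_t(EX^2/y^6)$, with $E=8h-8-4y^2\cos y-y^3\sin y$ and $dE/dy=y^2f$, gives $Y=\int2EfX/y^6$.

For $I_{10}$ we define the regular function
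\begin{align}
27K={}&\left(\frac{33}{y^3}+\frac{64}{y^5}\right)\sin y-\frac{64}{y^4}-\frac{64}{y^6}\nonumber\\
&+\left(-\frac9{y^2}+\frac{32}{y^4}+\frac{64}{y^6}\right)\cos y,
\end{align}
and set $B=6K-\dot K-j_0$ and $2A=3B-\dot B+2y^2K-y^2G$. Direct substitution gives $\dot A-y^2B=y^2j_0/2$ and $A(0)=-67/54$. Integrating $\partial_t(A\Psi^2+B\Psi\Lambda+K\Lambda^2)$ then yields
\begin{gather}
I_{10}=-\frac{67}{54}\,\frac{\pi^2}{36}-{\textstyle\int}U\Psi,\nonumber\\
U=f(6K-3\dot K-j_0)+2y^2K\sin y .
\end{gather}

Every remaining integral has the form $\int R\,\Phi$ with $\Phi=X,\Psi,\Lambda$. If $R/y=\int_0^2Q(\mu)\cos\mu y\,d\mu$, it equals the principal value of $\int_0^2Q\tilde\Phi\,d\mu$, with Eq.~\eqref{transforms} and $\tilde\Lambda=d(\mu\tP)/d\mu$. A term $y^{-l}\cos qy$ ($l$ even) or $y^{-l}\sin qy$ ($l$ odd) in $R/y$, with $l\ge1$, contributes $(-1)^{\lfloor l/2\rfloor}(q-\mu)^{l-1}/(l-1)!$ to $Q$ on $0<\mu<q$. With $\theta$ the step function, this gives
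\begin{align}
fG:\ &\tfrac13-\tfrac12\mu+\tfrac1{12}\mu^3,\nonumber\\
fj_2:\ &\tfrac12-\mu+\tfrac14\mu^3,\nonumber\\
y^2fG:\ &-\tfrac12\mu,\ \text{plus masses $\tfrac12$ at $\mu=0,2$},\nonumber\\
2Ef/y^6:\ &\tfrac29-\tfrac8{15}\mu+\tfrac12\mu^2-\tfrac7{18}\mu^3+\tfrac16\mu^4-\tfrac1{90}\mu^6\nonumber\\
&+\theta(1-\mu)\,Q_1,\nonumber\\
54U:\ &-\tfrac{176}3+\tfrac{623}{15}\mu+\tfrac{63}2\mu^3+Q_2+\theta(1-\mu)\,Q_3,
\end{align}
where
\begin{align}
Q_1&=-\tfrac1{45}(1-\mu)^5(5+\mu),\nonumber\\
Q_2&=16\mu^2-\tfrac{80}3\mu^4+\tfrac{16}{15}\mu^6,\nonumber\\
Q_3&=32-\tfrac{128}{15}\mu-\tfrac{128}3\mu^3-2Q_2 .
\end{align}

The $\mu$ integrals involve only logarithms and dilogarithms. We write $l_2=\ln2$, $l_3=\ln3$, and
\begin{equation}
D=2\,{\rm Li}_2(\tfrac12)-2\,{\rm Li}_2(-\tfrac12)=2.06131 .
\end{equation}
The endpoint values are $\tP(0)=\tfrac13+\tfrac23l_2$ and $\tP(2)=-\tfrac19+\tfrac2{27}l_2$. With $[\,\cdot\,]_b=\int_0^bd\mu$,
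\begin{align}
[\tP]_2&=\tfrac12l_3-\tfrac29l_2+\tfrac16(D+l_2l_3),\nonumber\\
[\mu\tP]_2&=\tfrac12l_3-\tfrac49l_2,\nonumber\\
[\mu^3\tP]_2&=-\tfrac49-\tfrac49l_2+\tfrac13l_2l_3,\nonumber\\
[Q_2\tP]_2&=-\tfrac{688}{405}-\tfrac{3872}{135}l_2+\tfrac{196}{15}l_3+\tfrac{88}9(D+l_2l_3),\nonumber\\
[Q_3\tP]_1&=\tfrac{7168}{405}+\tfrac{5504}{135}l_2-\tfrac{128}9l_2^2-\tfrac{64}{27}\pi^2,
\end{align}
and
\begin{align}
[\tX]_2&=\tfrac18l_3-\tfrac16,&[\mu\tX]_2&=-\tfrac18l_3-\tfrac12,\nonumber\\
[\mu^2\tX]_2&=-l_3,&[\mu^3\tX]_2&=-\tfrac12(l_3+D),\nonumber\\
[\mu^4\tX]_2&=\tfrac72l_3-6,&[\mu^6\tX]_2&=\tfrac72l_3-\tfrac{70}9,\nonumber\\
[Q_1\tX]_1&=\tfrac{292}{405}-\tfrac2{27}\pi^2.&&
\end{align}
Collecting terms, $Y=\tfrac1{27}+\tfrac13l_3+\tfrac7{36}D-\tfrac2{27}\pi^2$ and
\begin{align}
I_{10}&=-\tfrac1{27}+\tfrac{11}{81}l_2-\tfrac1{12}l_3-\tfrac7{36}l_2l_3+\tfrac{64}{243}l_2^2+\tfrac{55}{5832}\pi^2,\nonumber\\
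I_{11}&=\tfrac{41}{288}-\tfrac1{24}l_2+\tfrac{15}{128}l_3+\tfrac5{96}l_2l_3+\tfrac5{192}D,\nonumber\\
I_{12}&=-\tfrac5{18}+\tfrac78l_3+\tfrac23D-\tfrac29\pi^2,\nonumber\\
I_{20}&=\tfrac{31}{144}+\tfrac1{12}l_2+\tfrac9{64}l_3-\tfrac5{48}l_2l_3-\tfrac5{96}D,\nonumber\\
I_{21}&=\tfrac16-\tfrac{15}8l_3-\tfrac54D+\tfrac49\pi^2,\nonumber\\
I_{30}&=\tfrac1{18}+\tfrac18l_3+\tfrac1{24}D,\nonumber\\
I_{31}&=-\tfrac7{36}-\tfrac1{16}l_3+\tfrac1{24}D .
\end{align}
These are the coefficients quoted in Eq.~\eqref{Ivalues}.

\end{document}
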